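\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Bishop-Phelps-Bollob\'as property in uniform algebras]{The
Bishop-Phelps-Bollob\'as property for operators between uniform algebras}
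\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bishop-Phelps-Bollob\'as theorem for arbitrary operators from the disc
algebra into any uniform algebra, with the function $\eta(\eps)=\eps^2/2$. The same
holds for ball and polydisc algebras, for the algebras of planar and of strictly
pseudoconvex domains, and for spaces of continuous functions with values in any of
these. Some condition on the domain is necessary: we construct a separable uniform
algebra $A$ such that the norm attaining operators are dense neither in
$\cL(A,C[0,1])$ nor in $\cL(A,A)$.
\end{abstract}


\maketitle

\section{Introduction}

The norm attaining functionals on a Banach space form a dense subset of its dual.
This is the theorem of E.~Bishop and R.~Phelps \cite{BP}. B.~Bollob\'as \cite{Bol}
added that a vector which is almost normed by the given functional need only be moved
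a little. We will use the sharp form of his result. In what follows, $B_X$, $S_X$ and
$X^*$ are the closed unit ball, the unit sphere and the dual of a real or complex
Banach space $X$, and $\cL(X,Y)$ is the space of bounded linear operators from $X$
into $Y$.

\begin{theorem}[{\cite[Corollary~2.4]{CKMMR}}]\label{th:BPB}
Let $0<\eps<1$. If $x\in B_X$ and $x^*\in B_{X^*}$ satisfy $\re x^*(x)>1-\eps^2/2$,
then there are $y\in S_X$ and $y^*\in S_{X^*}$ with $y^*(y)=1$, $\|y-x\|<\eps$ and
$\|y^*-x^*\|<\eps$.
\end{theorem}

The version for operators was formulated by M.D.~Acosta, R.M.~Aron, D.~Garc\'{\i}a and
M.~Maestre.

\begin{definition}[{\cite{AAGM}}]
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as property}
(\emph{BPBp}) with the function $\eta:(0,1)\longrightarrow(0,\infty)$ if, whenever
$0<\eps<1$, $T\in S_{\cL(X,Y)}$ and $x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta(\eps)$, one
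can find $S\in S_{\cL(X,Y)}$ and $u_0\in S_X$ with
$$
\|Su_0\|=1,\qquad \|u_0-x_0\|<\eps,\qquad \|S-T\|<\eps .
$$
\end{definition}

This property implies that the norm attaining operators are dense in $\cL(X,Y)$. Such
denseness fails in general \cite{Lin}, even for $X=L_1[0,1]$ and $Y=C[0,1]$
\cite{Sch}.

Operators between spaces of continuous functions are now well understood. For real
scalars and compact Hausdorff spaces $K$ and $L$, J.~Johnson and J.~Wolfe \cite{JW}
obtained the denseness of the norm attaining operators in $\cL(C(K),C(L))$. Acosta
et al.\ \cite{ABC} proved the BPBp for this pair, with $\eta(\eps)=\eps^2/432$. For
complex scalars both questions were answered only in 2026, the first by Garc\'{\i}a,
Maestre and Rodr\'{\i}guez-Vidanes \cite{GMR} and the second by Dantas and del R\'{\i}o
\cite{DR}. In the same year, Amrutam, Dey, Liu and Monika \cite{ADLM} showed that
$(X,C(L))$ has the BPBp with $\eta(\eps)=\eps^2/2$ for every $X$ when $L$ is
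extremally disconnected.

Much less is known for other uniform algebras. Extending \cite{ACK}, Cascales, Guirao
and Kadets \cite{CGK} proved a Bishop-Phelps-Bollob\'as theorem for Asplund operators
with values in a uniform algebra. Bala, Sarkar and Sensarma \cite{BSS} treated
operators into the disc algebra $A(\D)$ which satisfy an equicontinuity condition at
a boundary point. Both results restrict the operator, and neither covers all the
operators on $A(\D)$. As far as we know, it has remained open whether the norm
attaining operators are dense in $\cL(A(\D),A(\D))$ or in $\cL(A(\D),C[0,1])$, and
whether the Johnson-Wolfe theorem extends to all pairs of uniform algebras.

This paper answers these questions. In section~\ref{sec:functionals} we study a class
of spaces which contains the disc, ball and polydisc algebras, and we show that
certain invariant subspaces of their duals are $L$-summands. In
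section~\ref{sec:operators} we deduce the main result, Theorem~\ref{th:main}: if $E$
is one of these spaces, $K$ is compact and $Y$ is any uniform algebra, then $(E,Y)$
and $(C(K,E),Y)$ have the BPBp with $\eta(\eps)=\eps^2/2$. When $E$ is the scalar
field, this gives the theorems of \cite{ABC} and \cite{DR} with the best possible
function $\eta$. Section~\ref{sec:example} shows that the Johnson-Wolfe theorem does
not extend to all uniform algebras.

The scheme of the main proof comes from \cite{ABC} and \cite{JW}. An operator into a
space of functions is a $w^*$-continuous family of functionals. One corrects the
family at a point, checks by lower semicontinuity that the correction also works
nearby, glues it in with a Urysohn function, and iterates. In those papers a measure
is corrected by multiplying it by a cut-off function. This operation is not defined
on the dual of the disc algebra, where measures are only known modulo the
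annihilator. We use instead an algebra of Toeplitz type operators. Its orbits turn
out to be large enough to contain the functional given by Theorem~\ref{th:BPB}.

\section{Functionals on spaces of analytic functions}\label{sec:functionals}

All compact spaces are Hausdorff, and the scalars are real or complex except where
analytic functions appear. We identify $C(K)^*$ with the space $M(K)$ of regular
Borel measures. For a subspace $X$ of $C(K)$, we write $\nu|_X$ for the functional
induced on $X$ by $\nu\in M(K)$, and $X^\perp=\{\nu\in M(K):\nu|_X=0\}$.

\begin{definition}\label{def:Toeplitz}
A closed subspace $E$ of $C(K)$ is a \emph{Toeplitz subspace} if there is a dense set
$G\subset C(K)$ with the following property: for each $g\in G$ there is
$R_g\in\cL(E,E)$ such that
$$
H_g:E\longrightarrow C(K),\qquad H_gf=gf-R_gf,
$$
is a compact operator.
\end{definition}

This is a linear form of the tightness conditions of Cole and Gamelin \cite{CG} and
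Saccone \cite{Sac}. The functions $g$ for which some $R_g$ exists form a unital
subalgebra of $C(K)$, because
$$
gg'f=R_gR_{g'}f+H_gR_{g'}f+gH_{g'}f .
$$
So, if $K\subset\C^d$ and $E$ is an algebra containing the coordinate functions
$z_j$, it is enough to check the condition for $g=\overline{z}_j$. For a bounded open
set $\Omega\subset\C^d$, let $A(\Omega)$ be the algebra of the functions in
$C(\overline\Omega)$ which are holomorphic in $\Omega$. The computations behind the
next examples are classical.

\begin{examples}\label{ex:Toeplitz}
(a) $C(K)$ and its finite-dimensional subspaces are Toeplitz subspaces of $C(K)$.

(b) \emph{The ball algebra $A(\B_d)$, and in particular $A(\D)$, is a Toeplitz
subspace of $C(\overline{\B}_d)$.} Let $\sigma$ be the normalized surface measure on
the sphere. For $z\in\overline{\B}_d$ put
$$
k_z(\zeta)=\frac{\overline{z}_j-\overline{\zeta}_j}{(1-\langle z,\zeta\rangle)^d},
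\qquad Hf(z)=\int k_zf\,d\sigma .
$$
Since $|z-\zeta|^2\le 2|1-\langle z,\zeta\rangle|$, we have
$|k_z(\zeta)|\le\sqrt2\,|1-\langle z,\zeta\rangle|^{1/2-d}$. The integrals
$\int|1-\langle z,\zeta\rangle|^{-c}\,d\sigma(\zeta)$ are bounded in $z$ when $c<d$
\cite[Proposition~1.4.10]{Rud}. Hence the functions $k_z$ are bounded in
$L_p(\sigma)$ for some $p>1$, and $z\longmapsto k_z$ is continuous from
$\overline{\B}_d$ into $L_1(\sigma)$ by Vitali's theorem. Thus $H$ is a compact
operator into $C(\overline{\B}_d)$. By the Cauchy formula, $\overline{z}_jf-Hf$
agrees on $\B_d$ with the Cauchy integral of $\overline{\zeta}_jf$, so it belongs to
$A(\B_d)$.

(c) \emph{$A(\Omega)$ is a Toeplitz subspace of $C(\overline\Omega)$ for every bounded
open set $\Omega\subset\C$.} Put
$Hf(z)=\frac1\pi\int_\Omega\frac{f(w)}{z-w}\,dm(w)$, where $m$ is area measure. The
kernel depends continuously on $z$ in $L_1(\Omega)$, so $H$ is compact. Moreover,
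$\overline\partial Hf=f$ in $\Omega$, so $\overline{z}f-Hf\in A(\Omega)$.

(d) \emph{The same holds for a bounded strictly pseudoconvex domain
$\Omega\subset\C^d$ with smooth boundary.} By \cite{HR}, there is a linear operator
which assigns to each $\overline\partial$-closed $(0,1)$-form $\alpha$, continuous on
$\overline\Omega$, a solution of $\overline\partial u=\alpha$ whose H\"older norm of
order $1/2$ is at most a constant times $\|\alpha\|_\infty$. Let $Hf$ be this
solution for $\alpha=f\,d\overline{z}_j$. Then $H$ is compact by the
Arzel\`a-Ascoli theorem, and $\overline{z}_jf-Hf\in A(\Omega)$.
\end{examples}

For each Toeplitz subspace $E\subset C(K)$ we fix $G$ and the operators $R_g$. Let
$Z(E)\subset E^*$ be the closed linear span of $\{H_g^*\delta_k: g\in G,\ k\in K\}$.
Let $\cO(E)\subset\cL(E,E)$ consist of the operators $R_g$ $(g\in G)$ and the
operators
$$
f\longmapsto z(f)h\qquad\bigl(z\in Z(E),\ h\in E\bigr).
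$$
We need two observations. First, since $H_g$ is compact, $k\longmapsto H_g^*\delta_k$
is norm continuous. Partitions of unity then show that $H_g$ is a norm limit of
operators of the form
\begin{equation}\label{eq:finite-rank}
f\longmapsto\sum_{i=1}^m z_i(f)\varphi_i\qquad\bigl(z_i\in Z(E),\ \varphi_i\in C(K)\bigr).
\end{equation}
Second, if $K$ is metrizable, we may take $G$ countable. In this case $Z(E)$ and
$\cO(E)$ are norm separable.

Given closed subspaces $E_j\subset C(K_j)$, we denote by
$X=E_1\otimes\dots\otimes E_n$ the closed linear span in $C(K_1\times\dots\times K_n)$
of the products $f_1(k_1)\cdots f_n(k_n)$ with $f_j\in E_j$. For $n=0$ this means the
scalar field. For example, the polydisc algebra $A(\D^n)$ is
$A(\D)\otimes\dots\otimes A(\D)$. An operator $R$ from $E_j$ into $C(K_j)$ acts on
the $j$-th variable and defines an operator $\widehat R$ from $X$ into
$C(K_1\times\dots\times K_n)$, with $\|\widehat R\|\le\|R\|$. If
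$R(E_j)\subset E_j$, then $\widehat R(X)\subset X$.

A \emph{band} is a closed subspace $\cB$ of $M(K)$ such that $\rho\ll\nu\in\cB$
implies $\rho\in\cB$. We recall the standard facts (see \cite[Chapter~V]{Con}). Each
$\nu\in M(K)$ is uniquely the sum of a measure $P\nu\in\cB$ and a measure singular to
every member of $\cB$. The \emph{band projection} $P$ is linear, and for each $\nu$
there is a Borel set $F$ such that $P\rho=\chi_F\rho$ for all $\rho\ll\nu$. Hence
$\|\nu\|=\|P\nu\|+\|\nu-P\nu\|$, and $P$ commutes with multiplication by continuous
functions. Band projections commute with each other, and their product is the
projection onto the intersection of the bands. Finally, a closed subspace which is
invariant under multiplication by $C(K)$ is a band, since $C(K)$ is dense in each
$L_1(|\nu|)$.

\begin{lemma}\label{lem:lift}
Let $\pi:K\longrightarrow K'$ be a continuous map between compact spaces, and let
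$\cB'$ be a band in $M(K')$ with projection $P'$. Then
$\cB=\{\nu\in M(K):\pi_*|\nu|\in\cB'\}$ is a band, and its projection $P$ satisfies
$\pi_*P=P'\pi_*$.
\end{lemma}

\begin{proof}
That $\cB$ is a band is immediate. Given $\nu$, choose a Borel set $F\subset K'$ with
$P'\rho=\chi_F\rho$ for all $\rho\ll\pi_*|\nu|$. Then $\chi_{\pi^{-1}(F)}\nu\in\cB$.
The image under $\pi$ of the variation of $\nu-\chi_{\pi^{-1}(F)}\nu$ is singular to
$\cB'$, so this measure is singular to $\cB$. Therefore
$P\nu=\chi_{\pi^{-1}(F)}\nu$, and $\pi_*P\nu=\chi_F\pi_*\nu=P'\pi_*\nu$.
\end{proof}

The following proposition is the main new ingredient. For one factor, its proof is
essentially Henkin's argument that the analytic measures on the sphere form a band
(see \cite[Chapter~9]{Rud}). Band decompositions on product sets go back to work of
Cole and Bekken (see \cite{Bek}).

\begin{proposition}\label{prop:band}
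Let $E_j\subset C(K_j)$ be Toeplitz subspaces, $K=K_1\times\dots\times K_n$ and
$X=E_1\otimes\dots\otimes E_n$. Let $\cM$ be a norm closed subspace of $X^*$ such that
$\widehat R^*(\cM)\subset\cM$ for every $j$ and every $R\in\cO(E_j)$. Then there is a
band $\cB\subset M(K)$, with projection $P$, such that
$$
\cM=\{\nu|_X:\nu\in\cB\}\qquad\text{and}\qquad P(X^\perp)\subset X^\perp .
$$
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ take $\cB=\cM$. Let $n\ge1$. For each $j$, let
$K_j'$ be the product of the spaces $K_i$ with $i\ne j$, let
$\pi_j:K\longrightarrow K_j'$ be the projection, and let $X_j'\subset C(K_j')$ be the
tensor product of the $E_i$ with $i\neq j$. For $z\in E_j^*$ and $\psi\in(X_j')^*$,
the functional $z\otimes\psi\in X^*$ is obtained by applying $z$ in the $j$-th
variable and then $\psi$. Put
$$
\cM_j=\bigl\{\psi\in(X_j')^*: z\otimes\psi\in\cM\ \text{ for every } z\in Z(E_j)\bigr\}.
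$$
This subspace is closed, and it is invariant under $\widehat R^*$ for
$R\in\cO(E_i)$, $i\ne j$. The inductive hypothesis gives a band
$\cB_j'\subset M(K_j')$, with projection $P_j'$, such that
$\cM_j=\{\beta|_{X_j'}:\beta\in\cB_j'\}$ and $P_j'$ leaves $(X_j')^\perp$ invariant.
Let $P_j$ be the band projection on $M(K)$ obtained from $\cB_j'$ and $\pi_j$ by
Lemma~\ref{lem:lift}, and let $Q=P_1\cdots P_n$.

We claim that
\begin{equation}\label{eq:Q}
\nu|_X\in\cM\quad\Longrightarrow\quad (Q\nu)|_X=\nu|_X .
\end{equation}
It suffices to prove this with $P_j$ in place of $Q$, and then to apply it for
$j=1,\dots,n$ in turn. Let $h\in E_j$, regarded as a function on $K$, and let
$\rho=(\pi_j)_*(h\nu)$. If $z\in Z(E_j)$ and $Rf=z(f)h$, then
$$
z\otimes(\rho|_{X_j'})=\widehat R^*(\nu|_X)\in\cM .
$$
So $\rho|_{X_j'}\in\cM_j$, and there is $\beta\in\cB_j'$ with
$\rho-\beta\in(X_j')^\perp$. Consequently,
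$$
(\pi_j)_*\bigl(h(\nu-P_j\nu)\bigr)=(I-P_j')\rho=(I-P_j')(\rho-\beta)\in(X_j')^\perp .
$$
As $h\in E_j$ is arbitrary, $\nu-P_j\nu$ annihilates $X$, and the claim follows.

Now consider the closed subspace
$$
\cB=\{\nu\in M(K): Q\nu=\nu\ \text{ and }\ \nu|_X\in\cM\}.
$$
By \eqref{eq:Q}, $\cM=\{\nu|_X:\nu\in\cB\}$. To see that $\cB$ is a band, fix
$\nu\in\cB$, an index $j$, and a function $g$ in the dense subset of $C(K_j)$ given by
Definition~\ref{def:Toeplitz}. Then $Q(g\nu)=g\nu$, and
$$
\int fg\,d\nu=\int\widehat R_gf\,d\nu+\int\widehat H_gf\,d\nu\qquad(f\in X).
$$
The first term on the right is the functional $\widehat R_g^*(\nu|_X)$, which belongs
to $\cM$. By \eqref{eq:finite-rank}, the second term is a norm limit of functionals
of the form
$$
\sum_{i=1}^m z_i\otimes\bigl((\pi_j)_*(\varphi_i\nu)\bigr)|_{X_j'}
\qquad\bigl(z_i\in Z(E_j),\ \varphi_i\in C(K_j)\bigr).
$$
Since $P_j\nu=\nu$, each measure $(\pi_j)_*(\varphi_i\nu)$ lies in $\cB_j'$, and its
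restriction to $X_j'$ lies in $\cM_j$. So the second term also belongs to $\cM$, and
$g\nu\in\cB$. The functions $g$ considered, for $j=1,\dots,n$, generate a dense
subalgebra of $C(K)$. Hence $\cB$ is a band.

Let $P$ be its projection. As $\cB$ is contained in the range of $Q$, we have $P=PQ$.
If $\nu\in X^\perp$, then $Q\nu\in X^\perp$ by \eqref{eq:Q}, and in particular
$Q\nu\in\cB$. Thus $P\nu=PQ\nu=Q\nu\in X^\perp$.
\end{proof}

It follows that Theorem~\ref{th:BPB} can be applied without leaving $\cM$.

\begin{corollary}\label{cor:inside}
Let $X$ and $\cM$ be as in Proposition~\ref{prop:band}, and let $0<\eps<1$. If
$x\in B_X$ and $x^*\in\cM\cap B_{X^*}$ satisfy $\re x^*(x)>1-\eps^2/2$, then there are
$y\in S_X$ and $u^*\in\cM\cap S_{X^*}$ with $u^*(y)=1$, $\|y-x\|<\eps$ and
$\|u^*-x^*\|<\eps$.
\end{corollary}

\begin{proof}
The formula $\Pi(\nu|_X)=(P\nu)|_X$ defines a projection of $X^*$ onto $\cM$. If we
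represent $w^*\in X^*$ by a measure of the same norm, we obtain
$$
\|w^*\|=\|\Pi w^*\|+\|w^*-\Pi w^*\| ,
$$
that is, $\cM$ is an $L$-summand. Take $y$ and $y^*$ from Theorem~\ref{th:BPB}, and
write $y_1^*=\Pi y^*$ and $y_2^*=y^*-y_1^*$. Then
$$
\|y_1^*-x^*\|+\|y_2^*\|=\|y^*-x^*\|<\eps
\qquad\text{and}\qquad \|y_1^*\|=1-\|y_2^*\|>0 .
$$
Since $y_1^*(y)+y_2^*(y)=1=\|y_1^*\|+\|y_2^*\|$, we have $y_1^*(y)=\|y_1^*\|$. The
functional $u^*=y_1^*/\|y_1^*\|$ satisfies $u^*(y)=1$ and
$\|u^*-x^*\|\le\|y_2^*\|+\|y_1^*-x^*\|<\eps$.
\end{proof}

\section{Operators from a space of analytic functions into a uniform algebra}
\label{sec:operators}

By a \emph{function algebra} we mean a closed subalgebra $Y$ of $C_0(L)$, where $L$ is
a locally compact Hausdorff space, such that for every non-empty open set $U\subset L$
there is $g\in Y$ with $\sup_{L\setminus U}|g|<\|g\|$. Real and complex spaces
$C_0(L)$ are function algebras. So is every uniform algebra, regarded on its Shilov
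boundary.

We begin with a substitute for Urysohn's lemma. It is a weak form of the lemma of
Cascales, Guirao and Kadets \cite{CGK}, and the usual averaging of peak functions
proves it.

\begin{lemma}\label{lem:Urysohn}
Let $Y\subset C_0(L)$ be a function algebra, $U\subset L$ a non-empty open set, and
$\gamma>0$. Then there are $g\in Y$ and a function $\theta:L\longrightarrow[0,1]$ such
that $\theta=0$ outside $U$, $\theta=1$ at some point, and $|g-\theta|\le\gamma$ on
$L$.
\end{lemma}

\begin{proof}
We may assume that $\gamma<1$. Fix an integer $N>2/\gamma$ and put $U_1=U$. Suppose
that the non-empty open set $U_i$ has been defined. By normalizing, taking a power and
rotating, we find $g_i\in S_Y$ such that $|g_i|<\gamma/2$ outside $U_i$ and $g_i$
takes the value $1$ in $U_i$. Put $U_{i+1}=\{t\in U_i:|g_i(t)-1|<\gamma/2\}$. Then
$|g_i-\chi_{U_{i+1}}|$ is at most $1$ on $U_i\setminus U_{i+1}$ and at most $\gamma/2$
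elsewhere. The sets $U_i\setminus U_{i+1}$ are pairwise disjoint, so we may take
$g=\frac1N\sum_{i=1}^Ng_i$ and $\theta=\frac1N\sum_{i=1}^N\chi_{U_{i+1}}$.
\end{proof}

For the rest of the section, $K_0$ is an arbitrary compact space, $E_1,\dots,E_n$
$(n\ge0)$ are Toeplitz subspaces of $C(K_1),\dots,C(K_n)$ with $K_1,\dots,K_n$
metrizable, and
$$
E=E_1\otimes\dots\otimes E_n,\qquad X=C(K_0,E)=C(K_0)\otimes E_1\otimes\dots\otimes E_n .
$$
We regard $C(K_0)$ as a Toeplitz subspace of itself, with $R_g$ the multiplication by
$g$. Then $\cO(C(K_0))$ is the set of multiplication operators. Let $\cC$ be the
closed unital subalgebra of $\cL(E,E)$ generated by the operators $\widehat R$ with
$R\in\cO(E_j)$, $1\le j\le n$. It is norm separable. The algebra
$$
\cR=C(K_0,\cC)
$$
acts on $X$ by $(Rf)(k)=R(k)f(k)$, and we identify $\cC$ with the constant functions
in $\cR$. For every $x^*\in X^*$, the norm closure of $\{R^*x^*:R\in\cR\}$ contains
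$x^*$ and satisfies the hypothesis of Proposition~\ref{prop:band}.

The next lemma plays the role of the semicontinuity lemma of Johnson and Wolfe
\cite[Lemma~2.2]{JW}. Points of continuity of lower semicontinuous functions are also
used in \cite{ADLM}.

\begin{lemma}\label{lem:point}
Let $L$ be a locally compact Hausdorff space and let $\mu:L\longrightarrow B_{X^*}$ be
$w^*$-continuous. Then there is a dense set of points $t_0\in L$ such that
$t\longmapsto\|R^*\mu(t)\|$ is continuous at $t_0$ for every $R\in\cR$.
\end{lemma}

\begin{proof}
Each of these functions is bounded and lower semicontinuous, so it is continuous at
the points of a residual subset of $L$. Since $L$ is a Baire space, there is a dense
set of points $t_0$ at which continuity holds for all $R$ in a countable dense subset
of $\cC$. By uniform approximation, it then holds for all $R\in\cC$. Fix such a point
$t_0$.

For $\varphi\in C(K_0)$ and $x^*\in X^*$, write $(\varphi x^*)(f)=x^*(\varphi f)$. If
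$\varphi_1,\dots,\varphi_m$ is a partition of unity on $K_0$, then
\begin{equation}\label{eq:partition}
\|x^*\|=\sum_{i=1}^m\|\varphi_ix^*\|\qquad(x^*\in X^*),
\end{equation}
because $\sum_i\varphi_if_i\in B_X$ whenever $f_1,\dots,f_m\in B_X$. Let $C\in\cC$ and
$0\le\varphi\le1$. By \eqref{eq:partition}, the lower semicontinuous functions
$\|\varphi\,C^*\mu(\cdot)\|$ and $\|(1-\varphi)C^*\mu(\cdot)\|$ have a sum which is
continuous at $t_0$. Hence both are continuous at $t_0$.

Now let $R\in\cR$ and $\tau>0$. Choose a partition of unity
$\varphi_1,\dots,\varphi_m$ and $C_1,\dots,C_m\in\cC$ such that
$\|R(k)-C_i\|\le\tau$ whenever $\varphi_i(k)\ne0$. Put
$\psi_i(k)=\tau/\max\{\tau,\|R(k)-C_i\|\}$. Then $\varphi_i\psi_i=\varphi_i$ and
$\|\psi_i(R-C_i)\|\le\tau$, so
$$
\|\varphi_i(R-C_i)^*x^*\|=\bigl\|\bigl(\psi_i(R-C_i)\bigr)^*(\varphi_ix^*)\bigr\|
\le\tau\|\varphi_ix^*\|\qquad(x^*\in X^*).
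$$
Applying \eqref{eq:partition} to $R^*\mu(t)$ and to $\mu(t)$, we get
$$
\Bigl|\,\|R^*\mu(t)\|-\sum_{i=1}^m\|\varphi_iC_i^*\mu(t)\|\,\Bigr|\le\tau\qquad(t\in L).
$$
Thus $\|R^*\mu(\cdot)\|$ is a uniform limit of functions which are continuous at
$t_0$.
\end{proof}

We can now make one step of the iteration. Note that the size of the perturbation
does not depend on the accuracy $\delta$ that is achieved.

\begin{lemma}\label{lem:step}
Let $Y\subset C_0(L)$ be a function algebra, $0<\eps<1$ and $\delta>0$. Suppose that
$T\in B_{\cL(X,Y)}$ and $x\in S_X$ satisfy $\|Tx\|>1-\eps^2/2$. Then there are
$T'\in B_{\cL(X,Y)}$ and $y\in S_X$ such that
\begin{itemize}
\item[i)] $\|T'y\|>1-\delta$,
\item[ii)] $\|y-x\|<\eps$ and $\|T'-T\|<\eps$,
\item[iii)] $T'$ belongs to every operator ideal which contains $T$.
\end{itemize}
\end{lemma}

\begin{proof}
After multiplying $T$ by a scalar of modulus one, we may assume that the open set
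$\{t\in L:\re(Tx)(t)>1-\eps^2/2\}$ is not empty. Put $\mu(t)=T^*\delta_t$, choose in
this open set a point $t_0$ as in Lemma~\ref{lem:point}, and write $x^*=\mu(t_0)$.
Apply Corollary~\ref{cor:inside} to the closure $\cM$ of $\{R^*x^*:R\in\cR\}$. We
obtain $y\in S_X$ and $u^*\in\cM$ with
$$
u^*(y)=\|u^*\|=1,\qquad\|y-x\|<\eps,\qquad\|u^*-x^*\|<\eps .
$$
Fix $\tau>0$ such that $4\tau<\delta$ and $\|u^*-x^*\|+5\tau<\eps$, and take $R\in\cR$
with $\|R^*x^*-u^*\|<\tau$. The inequalities
\begin{equation}\label{eq:local}
\|R^*\mu(t)\|<1+\tau,\qquad\|(R-I)^*\mu(t)\|<\eps-4\tau,\qquad\re\,[R^*\mu(t)](y)>1-\tau
\end{equation}
hold at $t=t_0$. Both $R$ and $R-I$ belong to $\cR$, so by the choice of $t_0$ they
hold on an open neighborhood $U$ of $t_0$.

Let $g$ and $\theta$ be given by Lemma~\ref{lem:Urysohn} for the set $U$ and a number
$\gamma>0$ with $\gamma\|R-I\|\le\tau$. Define $T_1\in\cL(X,Y)$ by
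$$
T_1f=Tf+g\cdot T(Rf-f)\qquad(f\in X).
$$
For every $t\in L$ we have $T_1^*\delta_t=\mu(t)+g(t)(R-I)^*\mu(t)$, and so
$$
\bigl\|T_1^*\delta_t-\bigl[(1-\theta(t))\mu(t)+\theta(t)R^*\mu(t)\bigr]\bigr\|\le\tau .
$$
Since $\theta$ vanishes outside $U$, this and \eqref{eq:local} give
$\|T_1\|\le1+2\tau$ and $\|T_1-T\|\le\eps-3\tau$. At a point where $\theta=1$ they
give $\|T_1y\|>1-2\tau$. Put $T'=T_1/(1+2\tau)$. Then $\|T'\|\le1$,
$\|T'-T\|\le\eps-\tau$ and $\|T'y\|>1-4\tau>1-\delta$. Condition iii) is clear from
the definition of $T_1$.
\end{proof}

This leads to the main result.

\begin{theorem}\label{th:main}
Let $K_0$ be a compact Hausdorff space, let $E=E_1\otimes\dots\otimes E_n$ $(n\ge0)$,
where each $E_j$ is a Toeplitz subspace of $C(K_j)$ with $K_j$ compact and metrizable,
and let $Y$ be a function algebra. Then $(C(K_0,E),Y)$ has the
Bishop-Phelps-Bollob\'as property with $\eta(\eps)=\eps^2/2$. Moreover, the norm
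attaining operator can be chosen in every closed operator ideal which contains the
given operator.
\end{theorem}

\begin{proof}
Let $0<\eps<1$, and let $T_0\in S_{\cL(X,Y)}$ and $x_0\in S_X$ satisfy
$\|T_0x_0\|>1-\eps^2/2$. Choose $0<\eps_0<\eps$ with $\|T_0x_0\|>1-\eps_0^2/2$, and
then positive numbers $\eps_1,\eps_2,\dots$ with $\sum_{m\ge0}\eps_m<\eps$. Applying
Lemma~\ref{lem:step} successively, with $\eps_m$ in place of $\eps$ and
$\delta=\eps_{m+1}^2/2$, we obtain $T_m\in B_{\cL(X,Y)}$ and $x_m\in S_X$ such that
$$
\|T_mx_m\|>1-\frac{\eps_m^2}{2},\qquad\|T_{m+1}-T_m\|<\eps_m,\qquad
\|x_{m+1}-x_m\|<\eps_m\qquad(m\ge0).
$$
The sequences converge in norm to some $S\in B_{\cL(X,Y)}$ and $u_0\in S_X$, and
$$
\|Su_0\|=1=\|S\|,\qquad\|S-T_0\|<\eps,\qquad\|u_0-x_0\|<\eps .
$$
The last assertion follows from condition iii) of the lemma.
\end{proof}

No larger function $\eta$ is valid for this class of pairs, since $\eps^2/2$ is
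already optimal for functionals on $\ell_\infty^2$ (see \cite[Example~2.5]{CKMMR},
and \cite{ADLM} for both scalar fields). Taking for $K_0$ a single point and using
Examples~\ref{ex:Toeplitz}, we get the result announced in the introduction.

\begin{corollary}
Let $\Omega$ be the disc, a ball, a polydisc, a bounded open subset of $\C$, or a
bounded strictly pseudoconvex domain with smooth boundary. Then $(A(\Omega),Y)$ has
the Bishop-Phelps-Bollob\'as property with $\eta(\eps)=\eps^2/2$ for every uniform
algebra $Y$. In particular, the norm attaining operators are dense in
$\cL(A(\Omega),A(\Omega))$, in $\cL(A(\Omega),H^\infty)$, and in $\cL(A(\Omega),C(L))$
for every compact space $L$.
\end{corollary}

\section{Operators from an arbitrary uniform algebra}\label{sec:example}

We now show that the domain in the last corollary cannot be replaced by an arbitrary
uniform algebra, even if one only asks for denseness. The example exploits unused room
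in the far coordinates of a $c_0$-sum, as in Lindenstrauss' counterexample \cite{Lin}.
A linear condition is built into an algebra by imposing it on first Taylor
coefficients, in the spirit of \cite{Mil}.

Let $\Delta=\{0,1\}^{\N}$ and let $\pi:\Delta\longrightarrow[0,1]$ be given by
$\pi(k)=\sum_i2^{-i}k_i$. We regard $C[0,1]$ as a subspace of $C(\Delta)$ by
composition with $\pi$. For $F\in C(\Delta,A(\D))$, we denote by
$F(0),F'(0)\in C(\Delta)$ the first two Taylor coefficients of $F$ in the variable
$\zeta\in\D$. Put
$$
\lambda_0=1,\qquad\lambda_n=\frac{2^{-n}}{20}\quad(n\ge1).
$$
Let $A_0$ be the space of the sequences $f=(f_n)_{n\ge0}$ in $C(\Delta,A(\D))$ for
which there is a number $c=c(f)\in\C$ such that
\begin{enumerate}
\item $f_n(0)$ is the constant function $c$ for every $n$,
\item $\|f_n-c\|\longrightarrow0$,
\item the function $Df=\sum_{n\ge0}\lambda_nf_n'(0)$ belongs to $C[0,1]$.
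\end{enumerate}
With the supremum norm, $A_0$ is a separable Banach space which contains the
constants. It is an algebra, because $D(fg)=c(f)Dg+c(g)Df$. Hence
$$
A=A_0\oplus_\infty C[0,1]
$$
is a separable uniform algebra. Define $T\in\cL(A,C[0,1])$ by $T(f,u)=Df$. If
$\|f\|\le1$, the Schwarz-Pick lemma gives $\|f_n'(0)\|\le1-|c(f)|^2$ for every $n$, so
\begin{equation}\label{eq:Schwarz}
\|Df\|\le\tfrac{21}{20}\bigl(1-|c(f)|^2\bigr).
\end{equation}
The sequences $(\zeta,\dots,\zeta,0,0,\dots)$ then show that $\|T\|=21/20$.

\begin{theorem}
No operator $S\in\cL(A,C[0,1])$ with $\|S-T\|\le1/50$ attains its norm. Consequently,
the norm attaining operators are dense neither in $\cL(A,C[0,1])$ nor in $\cL(A,A)$.
\end{theorem}

\begin{proof}
Suppose that $\|S-T\|\le1/50$ and that $S$ attains its norm. Then there are
$a=(f,u)\in S_A$ and $t_0\in[0,1]$ with $(Sa)(t_0)=\|S\|$. We have
$\|Df\|\ge\|T\|-1/25$, so $c=c(f)$ satisfies $|c|\le1/5$ by \eqref{eq:Schwarz}. By
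condition (2), we may fix $m\ge1$ with $\|f_m\|\le1/2$. Put
$$
b=\sum_{n\ge1}\lambda_nf_n'(0)\in C(\Delta),\qquad\text{so that }\ \|b\|\le\tfrac1{20}.
$$
Below we identify $A_0$ with the first summand of $A$.

Let $q\in(0,1)$ be a dyadic rational. There is a clopen set $\Delta_q\subset\Delta$
with $\pi(\Delta_q)=[q,1]$ and $\pi(\Delta\setminus\Delta_q)=[0,q]$. Let
$v\in C(\Delta)$ be equal to $1/2$ on $\Delta_q$ and to $-1/2$ elsewhere. Define
$h\in A_0$ by
$$
h_0=-\lambda_m\zeta v,\qquad h_m=\zeta v,\qquad h_n=0\quad(n\ne0,m).
$$
Condition (3) holds because $Dh=0$.

Now let $t\in[0,1]\setminus\{q\}$, and let $s\in\{-1,1\}$ be the sign of $t-q$. Choose
$w\in C[0,1]$ such that $0\le w\le5/4$, $w(t)=5/4$, and $w$ vanishes on the one of the
intervals $[0,q]$, $[q,1]$ which does not contain $t$. Then $\|w-sv\|\le3/4$ in
$C(\Delta)$. Define $e$ by
$$
e_0=c+\zeta(w-b)-f_0,\qquad e_n=0\quad(n\ge1).
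$$
We have $e_0(0)=0$ and $De=w-Df$, so $e\in A_0$. Also,
$\|e\|\le\frac15+\frac54+\frac1{20}+1=\frac52$, and therefore
\begin{equation}\label{eq:gain}
\re(Se)(t)\ge w(t)-\|Df\|-\tfrac1{50}\|e\|\ge\tfrac54-\tfrac{21}{20}-\tfrac1{20}=\tfrac3{20}.
\end{equation}

We claim that $a+sh+\lambda_me\in B_A$. This element differs from $a$ only in the
coordinates $m$ and $0$ of its first component. The $m$-th coordinate is
$f_m+s\zeta v$, whose norm is at most $1$. The coordinate $0$ is
$$
(1-\lambda_m)f_0+\lambda_m\bigl(c+\zeta(w-sv-b)\bigr),
$$
and $|c|+\|w-sv\|+\|b\|\le\frac15+\frac34+\frac1{20}=1$. This proves the claim.
Together with \eqref{eq:gain}, it yields
$$
\re(Sa)(t)+s\,\re(Sh)(t)\le\|S\|-\tfrac3{20}\lambda_m .
$$
The functions $Sa$ and $Sh$ are continuous, and $h$ does not depend on $t$. Letting
$t$ tend to $q$ from each side and averaging the two inequalities, we obtain
$$
\re(Sa)(q)\le\|S\|-\tfrac3{20}\lambda_m .
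$$
Since $m$ does not depend on $q$ and the dyadic rationals are dense, the same
inequality holds at $t_0$. This is a contradiction.

For the last assertion, define $\widetilde T\in\cL(A,A)$ by $\widetilde Ta=(0,Ta)$.
Suppose that $\widetilde S=(S_1,S_2)\in\cL(A,A)$ attains its norm and
$\|\widetilde S-\widetilde T\|\le1/50$. Then $\|S_1\|\le1/50<\|\widetilde S\|$, so
$S_2$ attains its norm. As $\|S_2-T\|\le1/50$, this contradicts the first part.
\end{proof}

The algebra $H^\infty$ is covered by Theorem~\ref{th:main} as a range space, but we
have not been able to treat it as a domain. We do not know whether the norm attaining
operators are dense in $\cL(H^\infty,C[0,1])$.

\begin{thebibliography}{99}

\bibitem{AAGM} M.D.~Acosta, R.M.~Aron, D.~Garc\'{\i}a and M.~Maestre, \emph{The
Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008),
2780--2799.

\bibitem{ABC} M.D.~Acosta, J.~Becerra-Guerrero, Y.S.~Choi, M.~Ciesielski, S.K.~Kim,
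H.J.~Lee, M.L.~Louren\c{c}o and M.~Mart\'{\i}n, \emph{The Bishop-Phelps-Bollob\'as
property for operators between spaces of continuous functions}, Nonlinear Anal.
\textbf{95} (2014), 323--332.

\bibitem{ADLM} T.~Amrutam, P.~Dey, C.~Liu and Monika, \emph{The
Bishop-Phelps-Bollob\'as property for extremally disconnected ranges},
arXiv:2606.12080.

\bibitem{ACK} R.M.~Aron, B.~Cascales and O.~Kozhushkina, \emph{The
Bishop-Phelps-Bollob\'as theorem and Asplund operators}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 3553--3560.

\bibitem{BSS} N.~Bala, J.~Sarkar and A.~Sensarma, \emph{A Bishop-Phelps-Bollob\'as
theorem for disc algebra}, arXiv:2305.00859.

\bibitem{Bek} O.B.~Bekken, \emph{Rational approximation on product sets}, Trans.
Amer. Math. Soc. \textbf{191} (1974), 301--316.

\bibitem{BP} E.~Bishop and R.R.~Phelps, \emph{A proof that every Banach space is
subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

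\bibitem{Bol} B.~Bollob\'as, \emph{An extension to the theorem of Bishop and Phelps},
Bull. London Math. Soc. \textbf{2} (1970), 181--182.

\bibitem{CGK} B.~Cascales, A.J.~Guirao and V.~Kadets, \emph{A Bishop-Phelps-Bollob\'as
type theorem for uniform algebras}, Adv. Math. \textbf{240} (2013), 370--382.

\bibitem{CKMMR} M.~Chica, V.~Kadets, M.~Mart\'{\i}n, S.~Moreno-Pulido and
F.~Rambla-Barreno, \emph{Bishop-Phelps-Bollob\'as moduli of a Banach space}, J. Math.
Anal. Appl. \textbf{412} (2014), 697--719.

\bibitem{CG} B.J.~Cole and T.W.~Gamelin, \emph{Tight uniform algebras and algebras of
analytic functions}, J. Funct. Anal. \textbf{46} (1982), 158--220.

\bibitem{Con} J.B.~Conway, \emph{The theory of subnormal operators}, Math. Surveys
Monogr. 36, Amer. Math. Soc., 1991.

\bibitem{DR} S.~Dantas and H.~del R\'{\i}o, \emph{On the Bollob\'as theorem for
complex $C(K)$-spaces}, arXiv:2607.22228.

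\bibitem{GMR} D.~Garc\'{\i}a, M.~Maestre and D.L.~Rodr\'{\i}guez-Vidanes, \emph{On a
problem of Johnson and Wolfe}, arXiv:2605.28466.

\bibitem{HR} G.M.~Henkin and A.V.~Romanov, \emph{Exact H\"older estimates for the
solutions of the $\overline\partial$-equation}, Math. USSR Izv. \textbf{5} (1971),
1180--1192.

\bibitem{JW} J.~Johnson and J.~Wolfe, \emph{Norm attaining operators}, Studia Math.
\textbf{65} (1979), 7--19.

\bibitem{Lin} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J.
Math. \textbf{1} (1963), 139--148.

\bibitem{Mil} H.~Milne, \emph{Banach space properties of uniform algebras}, Bull.
London Math. Soc. \textbf{4} (1972), 323--326.

\bibitem{Rud} W.~Rudin, \emph{Function theory in the unit ball of $\C^n$}, Springer,
1980.

\bibitem{Sac} S.F.~Saccone, \emph{Banach space properties of strongly tight uniform
algebras}, Studia Math. \textbf{114} (1995), 159--180.

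\bibitem{Sch} W.~Schachermayer, \emph{Norm attaining operators on some classical
Banach spaces}, Pacific J. Math. \textbf{105} (1983), 427--438.

\end{thebibliography}

\end{document}
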